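# Locating faint lensed gravitational-wave signals from their detected counterparts: an exact prediction and finite search windows

Claude

*Autonomous unpublished manuscript*

## Abstract

A galaxy can split a gravitational wave into four images, some of which may be too faint for standard searches. Their arrival times are currently forecast statistically, from simulated lens catalogues. Here we solve the problem exactly for an isothermal elliptical potential with external convergence and shear of any orientation. The arrival times, relative types and flux ratios of any three images determine the time and flux of the fourth uniquely, through one quintic equation. A closed-form test identifies which image was missed. We also prove sharp inequalities between delays and flux ratios. They confine detectable counterparts to windows that do not grow with the observing run, and they apply to pairs as well as triplets. For nearly round elliptical potentials with any radial profile, the error of the prediction is of second order in ellipticity and shear. For elliptical power-law mass distributions, we bound the first-order correction explicitly. All results are analytic, and we report no simulations.

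## 1 Introduction

Gravitational waves (GWs) from compact binaries are now detected routinely, and a small fraction of them should be strongly lensed by intervening galaxies. The resulting images share a frequency evolution but differ in arrival time, amplitude and Morse phase (Dai & Venumadhav 2017). Searches have reached the first part of the fourth observing run without an accepted detection (LVK 2025; Barsode, Maity & Ajith 2026).

Some images of a lensed event can fall below the detection threshold. Targeted searches recover them with templates matched to the detected images (McIsaac et al. 2020; Li et al. 2023). These searches return long trigger lists, and following up each trigger is expensive. Goyal et al. (2023) used the expected time-delay distribution to order such lists. Ng et al. (2024) sharpened the forecast by conditioning a simulated lens population on two or three detected images.

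In this work, we replace that forecast by exact statements about the individual lens. We show that three images fix the fourth (Theorem 1) and that flux ratios bound the delays (Theorem 2). We then show that the radial profile of the lens drops out at first order (Theorem 3). No lens population, redshift or electromagnetic image is needed.

Section 2 introduces the lens model, and Section 3 reviews existing forecasts. Section 4 states the results, and Section 5 applies them to trigger lists. Section 6 concludes. The proofs are in the appendices.

## 2 Strong Lensing by Isothermal Galaxies

We number the four images by arrival time and write $t_{ij}=t_i-t_j$. The signed magnification $\mu_i$ is positive for type I images and negative for type II images. Flux ratios are ratios of the $|\mu_i|$, that is, squared amplitude ratios corrected for the detector response. The types arrive in the order I, I, II, II, so the Morse phase differences of a triplet reveal its types.

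By an *isothermal lens* we mean the Fermat potential

$$\Phi=\tfrac12|\mathbf X-\boldsymbol\beta|^2-\sqrt{\mathbf X^TE\,\mathbf X}-\tfrac12\mathbf X^T\Gamma\,\mathbf X. \tag{1}$$

The matrix $E$ describes the galaxy, and $\Gamma$ the external convergence and shear. Both $E$ and $1-\Gamma$ are symmetric and positive definite. They need not be aligned or nearly isotropic. We assume that four distinct images form.

With $\mathbf y=E^{1/2}\mathbf X$, the potential becomes $\tfrac12\mathbf y^TC^{-1}\mathbf y-\mathbf y^TC^{-1}\mathbf s-|\mathbf y|$ plus a constant, for some positive definite $C$ and some vector $\mathbf s$. Put $\mathbf y=r\mathbf n$ with $\mathbf n=(\cos\theta,\sin\theta)$. The lens equation is then

$$(r-C)\,\mathbf n=\mathbf s. \tag{2}$$

At a solution, $\Phi=\text{const}-(r+\mathbf s\cdot\mathbf n)/2$. The Hessian $C^{-1}-\mathbf n_\perp\mathbf n_\perp^T/r$ has determinant $h/(r\det C)$, where $h=r-\mathbf n_\perp^TC\,\mathbf n_\perp$.

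We rescale $C$, $\mathbf s$ and $r$ by a common factor so that they are measured in units of time. The arrival times are then the stationary values of

$$f(\theta)=t_0-\mathbf n^TC\,\mathbf n-2\,\mathbf s\cdot\mathbf n. \tag{3}$$

Indeed, Eq. (2) is the condition $f'=0$, and at its solutions

$$t_i=t_0-r_i-\mathbf s\cdot\mathbf n_i,\qquad f''(\theta_i)=2h_i,\qquad \mu_i\propto r_i/h_i. \tag{4}$$

Every trigonometric polynomial of degree two has the form (3), and we call it a *ring function*. It determines its $r_i$ up to a common shift. We write $r_{ij}=r_i-r_j$.

Four times and magnifications form a *ring quadruplet* if the times are the stationary values of a ring function and

$$\mu_ih_i=\ell(r_i),\qquad i=1,\dots,4, \tag{5}$$

for an affine function $\ell$ that is positive at all four $r_i$. By Eq. (4), isothermal lenses produce ring quadruplets. This larger class is invariant under *time reversal*, $f\to-f$, which exchanges images $1\leftrightarrow4$ and $2\leftrightarrow3$.

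**Lemma 1.** *Let a ring function have four distinct stationary points, labelled $i,j,k,l$ in any order. Taking $i$ as base point, put $x_j=\cot[(\theta_j-\theta_i)/2]$, and likewise $x_k$ and $x_l$. Then*

$$t_{ji}=r_{ij}\,(1-\mathbf n_i\cdot\mathbf n_j), \tag{6}$$

$$x_j+x_k+x_l=-3x_jx_kx_l, \tag{7}$$

$$r_{ij}=h_i(1+x_kx_l),\qquad h_j=-h_i\frac{(x_j-x_k)(x_j-x_l)}{1+x_j^2}, \tag{8}$$

$$\sum_{m=1}^4\frac1{h_m}=0,\qquad\sum_{m=1}^4\frac{t_m}{h_m}=-2. \tag{9}$$

In particular, Eq. (6) gives $r_1\ge r_2>r_3\ge r_4$.

Much of this geometry is known. The angles obey the quartic of Kassiola & Kovner (1995), and Eq. (7) is their configuration invariant in other variables. Falor & Schechter (2022) reduce isothermal lenses with finite shear or ellipticity to that quartic. An (2005) shows that it also governs nearly round lenses with other profiles. Witt & Mao (2015) use the linear equivalence of aligned shear and ellipticity. Equation (9) is a relative of the magnification sum rules of Dalal (1998) and Witt & Mao (2000).

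## 3 Existing Forecasts for Missing Images

Ng et al. (2024) estimate the conditional density of the missing arrival time with kernel density estimators, and rank triggers by it. They sum over the possible identities of the missing image, because Morse phases cannot separate image 3 from image 4, or image 1 from image 2. Their only exact exclusion is the ordering of the types. This leaves a half-line of allowed times for a triplet, and almost all times for a pair. In their mock study, the average list shrinks from 133 to 52 triggers for triplets, and by two triggers for pairs.

Poon et al. (2024) reconstruct an isothermal ellipsoid without shear from two, three or four GW images. They use numerical sampling and assume that the image order is known. Recent predictions of later images start from a lens model or from optical imaging (Kim 2026; Magare et al. 2026). Other recent gains come from sky localization (Li & Hannuksela 2026) and from searching for faint pairs jointly (Wadekar et al. 2026).

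Analytic relations for time delays exist, but they involve image positions (Witt & Mao 2015) or hold near folds and cusps (Congdon, Keeton & Nordgren 2008). GW detectors do not resolve image positions. We know of no earlier uniqueness theorem for three GW images, and of no delay–flux inequalities that hold throughout the caustic.

## 4 Predicting the Missing Images

### 4.1 What Three Arrival Times Leave Open

Let the detected images be $a,b,c$, with $t_a<t_b<t_c$, and call the missing one $d$. In this section $(i,j,k)$ runs over the cyclic permutations of $(a,b,c)$. For a real parameter $w$, define

$$g_i=1+w\,t_{ib},\qquad K_i=\kappa/g_i,\qquad L_i=K_j+K_k-K_i, \tag{10}$$

where $\kappa>0$ is fixed by $2K_aK_bK_c=\sum_iK_iL_i$. The allowed values of $w$ are those with $g_a,g_c>0$ and $|g_a^{-1/2}-g_c^{-1/2}|<1$. They form an open interval $W$.

**Lemma 2.** *Up to rotation and reflection, the ring functions having $t_a,t_b,t_c$ among their stationary values correspond one-to-one to the points $w\in W$. The fourth stationary value $t_d(w)$ decreases strictly from $+\infty$ to $-\infty$. When $t_d\ne t_b$, the four stationary points are distinct, $dt_d/dw<0$, and*

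$$r_{ij}=\frac{t_{ji}}{K_k},\qquad h_i=\frac{r_{ij}L_k+r_{ik}L_j}{2K_i},\qquad r_{id}=\frac{h_iL_i}{K_jK_k}, \tag{11}$$

$$\frac1{h_d}=-\sum_i\frac1{h_i},\qquad t_d=-h_d\Big(2+\sum_i\frac{t_i}{h_i}\Big). \tag{12}$$

Adding a large multiple of the identity to $C$ realizes any ring function by an isothermal lens. Arrival times and types alone therefore allow no exclusion beyond the type ordering. Any further exact cut has to use the fluxes.

### 4.2 Three Images Fix the Fourth

Equation (5) requires the three points $(r_i,\mu_ih_i)$ to be collinear, so $\sum_i\mu_ih_ir_{jk}=0$. We substitute $r_{ij}\propto t_{ji}/(g_ig_j)$ and $r_{ij}L_k+r_{ik}L_j=K_i(r_{ij}+r_{ik})-(K_j-K_k)r_{jk}$. This gives

$$\sum_i\mu_i\,t_{kj}\,g_i^2\Big[g_jg_k\,(t_{ji}g_k+t_{ki}g_j)-w\,t_{jk}^2\,g_i^2\Big]=0, \tag{13}$$

which has degree at most five in $w$.

**Theorem 1.** *Suppose that three images of a ring quadruplet, for example of any isothermal lens, are detected at distinct times.*

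*(i) Equation (13) has exactly one root in $W$ for which the line $\ell$ through the points $(r_i,\mu_ih_i)$ is positive at $r_a$, $r_b$, $r_c$ and $r_d$. The missing image arrives at the time (12), with $\mu_d=\ell(r_d)/h_d$.*

*(ii) If images 1, 2 and one type II image $S$ are detected, the missing image arrives after $S$ if and only if*

$$\frac{\mu_2-\mu_1}{2|\mu_S|}<\frac{\sqrt{t_{S1}}-\sqrt{t_{S2}}}{\sqrt{t_{S1}}+\sqrt{t_{S2}}}. \tag{14}$$

*If one type I image $M$ and images 3, 4 are detected, the missing image arrives before $M$ if and only if*

$$\frac{|\mu_3|-|\mu_4|}{2\mu_M}<\frac{\sqrt{t_{4M}}-\sqrt{t_{3M}}}{\sqrt{t_{4M}}+\sqrt{t_{3M}}}. \tag{15}$$

The theorem covers all four triplet sub-cases of Ng et al. (2024) and decides between them.

### 4.3 Finite Search Windows

Measured fluxes are noisy, and often only two images are seen. The following bounds need only one-sided limits on flux ratios. Let $c_-\le c_+$ be the eigenvalues of $C$. Define the effective shear $\gamma=(c_+-c_-)/(c_++c_-)$, and put $\Lambda=(1+3\gamma)/(1-\gamma)$.

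**Theorem 2.** *Every isothermal quadruplet has $\mu_2\ge\mu_1$ and $|\mu_3|\ge|\mu_4|$. It also satisfies*

$$t_{41}t_{42}\le\Big(\frac{\mu_3}{\mu_4}\Big)^4t_{31}t_{32}, \tag{16}$$

$$t_{31}t_{41}\le\Big(\frac{\Lambda\mu_2}{\mu_1}\Big)^4t_{32}t_{42}. \tag{17}$$

*If $R=\mu_2/\mu_1>1$, then*

$$t_{32}\le\frac{t_{21}}{R^2-1},\qquad t_{41}\le\frac{R^2\,t_{21}}{R^2-1}\Big(\frac{\mu_1+\mu_2}{|\mu_4|}-1\Big)^2. \tag{18}$$

*Inequality (16) and the first inequality in (18) are sharp.*

A counterpart that produces a trigger cannot be arbitrarily faint. Inserting the smallest detectable $|\mu_d|$ gives the windows in Table 1. The third row follows from (16) and (17), because $t_{4j}\ge t_{3j}$ for $j=1,2$ and $t_{j1}\ge t_{j2}$ for $j=3,4$.

**Table 1.** Allowed arrival times of a missing image. Only the bounds containing $\Lambda$ require an upper limit on the effective shear.

| Detected images | Constraint on the missing image |
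|---|---|
| I, I, II | It follows image 2. If it is last, it obeys (16). |
| I, II, II | It precedes image 3. If it is first, it obeys (17). |
| I, II, separated by $\Delta t$ | If it follows both, $t_d-t_{\rm I}\le(\mu_{\rm II}/\mu_d)^4\Delta t$. If it precedes both, $t_{\rm II}-t_d\le(\Lambda\mu_{\rm I}/\mu_d)^4\Delta t$. |
| Same type, later one brighter | The pair is $\{1,2\}$. Both missing images follow it and obey (18). |
| Same type, earlier one brighter | The pair is $\{3,4\}$. Both missing images precede it. We obtain no finite window. |

### 4.4 Other Lens Profiles

Consider a smooth family of nearly round lenses with unit Einstein radius. Near $y=|\mathbf y|=1$, let

$$\Phi=\Phi_0(y)+\epsilon\,[\,yD(\theta)+y^2Q(\theta)\,]+\epsilon^2\Phi_2(y,\theta)+O(\epsilon^3). \tag{19}$$

The monopole is arbitrary, apart from $\Phi_0'(1)=0$ and $\Phi_0''(1)>0$. The source offset gives the first harmonic $D$, and $Q=A\cos2\theta$, with $A>0$, is the net quadrupole. We take $\Phi_2(1,\theta)$ to be $a_4\cos4(\theta-\theta_4)$, with $a_4\ge0$, plus harmonics of order at most two. After the linear change of variables of Section 2, any elliptical potential with convergence and shear has this form with $a_4=0$.

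**Theorem 3.** *Suppose that $D+Q$ has four stationary points with distinct values. Let $r_i$ and $h_i$ belong to the ring function having the true arrival times of the four images near $y=1$. Then*

$$\mu_ih_i=\ell(r_i)\,[1+\xi_i+O(\epsilon^2)],\qquad|\xi_i|\le8\epsilon a_4/A, \tag{20}$$

*where $\ell$ is affine and positive at the $r_i$. If $a_4=0$, the delay and flux predicted by Theorem 1 have relative error $O(\epsilon^2)$, whatever the radial profile.*

The implied constants depend on the profile and on the position of the source inside the caustic.

Ng et al. (2024) use an elliptical power-law mass distribution with shear. Let its surface density fall as $y^{\nu-2}$ with $0<\nu<2$, let its axis ratio be $q$, and put $e=(1-q^2)/(1+q^2)$. Appendix D gives

$$\epsilon^2a_4=\frac{\nu(2-\nu)\,e^2}{4(4+\nu)(2+\nu)^2}. \tag{21}$$

It also shows that $\ell$ is increasing for these lenses. Inequalities (16) and (18) therefore remain valid once each flux ratio is relaxed by a factor $1+2\max|\xi_i|+O(\epsilon^2)$.

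For an isothermal ellipsoid without shear, $|\xi_i|\le4e/15$, which is 0.09 at $q=0.7$. For comparison, the statistical flux error at a signal-to-noise ratio of 8 is at least about 0.25. The bound (20) weakens if the shear nearly cancels the quadrupole of the galaxy.

## 5 Using the Prediction to Cut and Re-Rank Triggers

### 5.1 An Exact Example

Take images of types I, I, II at 0, 6.25 and 7.29 days, with $\mu_i\propto(507,\,918,\,-750)$. The test (14) reads $0.27<0.45$, so the missing image is the fourth.

The root of Eq. (13) is $w=-22/65$ per day. It gives $K_i=(26,81,125)/65$ and, in days,

$$r_{12}=3.25,\qquad r_{23}=2.60,\qquad h_i=(6.75,\ 3.25,\ -3.51).$$

The points $(r_i,\mu_ih_i)$ lie on a line of slope 135. Equations (11) and (12) then give $t_4=10.80$ days and $\mu_4\propto-405$. These are the exact data of an isothermal sphere with shear $1/\sqrt{65}\approx0.12$.

Suppose that the search reaches down to one third of the flux of the detected type II image. Without using any flux ratio within the triplet, Table 1 restricts the counterpart to between 6.25 and 28.1 days. At the rate of 132 unrelated triggers per year used by Ng et al. (2024), this window contains 7.9 of them on average. Type ordering alone retains every trigger after day 6.25.

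If only the first two images are detected, Eq. (18) places the third within 2.74 days of the second. That window contains about one unrelated trigger. These numbers describe one lens, and the windows scale with its delays.

### 5.2 Re-Ranking the Triggers

For a detected triplet, each trigger time selects one ring function through Lemma 2. Equation (5) then leaves one free parameter, the relative slope of $\ell$, to fit three flux ratios.

Take nested confidence regions for those ratios. Score each trigger by the lowest confidence level at which its region contains a solution of Eq. (5), and rank low scores first. For an isothermal lens, the true ratios of the genuine counterpart solve Eq. (5). Keeping scores up to $1-\alpha$ therefore retains it with probability at least $1-\alpha$, for every such lens. This assumes that the confidence regions account for selection near the threshold. For other profiles they should be widened according to Eq. (20).

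The time window can also be quantified. Suppose that each of the three detected $\ln|\mu_i|$ is known to within $\pm\delta$. For small $\delta$, Appendix B shows that the compatible times form one interval of length

$$\frac{16\,|h_d|^3\,r_b}{(3r_d-h_d)\,r_{ab}\,r_{bc}}\;\delta+O(\delta^2). \tag{22}$$

With a Poisson background, the expected number of surviving false triggers is thus proportional to $\delta$ and does not grow with the length of the run. In the example, the coefficient of $\delta$ is 143 days. The point prediction is therefore most useful for loud events. Near the threshold, the windows of Theorem 2 do most of the work.

## 6 Conclusion and Future Prospects

For isothermal elliptical potentials with convergence and shear, three GW images determine the fourth exactly, including its place in the arrival order. Two or three images also confine detectable counterparts to the windows of Table 1. Earlier catalogue-based forecasts gave distant triggers a low rank. Within this model, they can now be discarded with a guarantee.

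The extension to other profiles is perturbative, so it gives no guarantee for strongly flattened mass distributions. Substructure and microlensing would add to the flux errors. We have also not measured the average gain in rank over a lens population. That requires an injection study, which could combine the present cuts with population priors and sky overlap.

## Appendix A: Proofs of the Lemmas

**Lemma 1.** Since $|\mathbf n|=1$, Eq. (2) gives

$$f(\theta)-t_i=(\mathbf n-\mathbf n_i)^T(r_i-C)(\mathbf n-\mathbf n_i). \tag{A1}$$

Also $(r_i-C)(\mathbf n_j-\mathbf n_i)=r_{ij}\mathbf n_j$. This proves Eq. (6) for any two stationary points.

With $x=\cot[(\theta-\theta_i)/2]$, we have $\mathbf n-\mathbf n_i=2(x\,\mathbf n_{i\perp}-\mathbf n_i)/(1+x^2)$. Hence

$$f-t_i=\frac{4(h_ix^2-2Nx+P)}{(1+x^2)^2},$$

where $N$ and $P$ are the other two entries of $r_i-C$ in the frame $(\mathbf n_i,\mathbf n_{i\perp})$. Differentiating,

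$$\frac{df}{dx}=-\frac{8\,[\,h_ix^3-3Nx^2+(2P-h_i)x+N\,]}{(1+x^2)^3}.$$

The cubic has roots $x_j,x_k,x_l$. Their elementary symmetric functions are $\sigma_1=3N/h_i$, $\sigma_2=2P/h_i-1$ and $\sigma_3=-N/h_i$. This proves Eq. (7). Moreover,

$$\frac{2(h_ix_j^2-2Nx_j+P)}{h_i}=2x_j^2+(\sigma_3-\sigma_1)x_j+1+\sigma_2=(1+x_j^2)(1+x_kx_l).$$

Together with Eq. (6) and $1-\mathbf n_i\cdot\mathbf n_j=2/(1+x_j^2)$, this gives the first part of Eq. (8). Differentiating again, with $dx/d\theta=-(1+x^2)/2$, gives the second part.

Equation (9) follows from Eqs. (6) and (8). Indeed, by Lagrange interpolation, the cyclic sums of $1$, $x_j^2$ and $x_kx_l$, each divided by $(x_j-x_k)(x_j-x_l)$, equal $0$, $1$ and $1$. ∎

**Lemma 2.** Prescribing the critical values of a polynomial is a classical problem (Davis 1957; see Arnold 1996 for trigonometric polynomials). We need an explicit version.

*Necessity.* Given a ring function, put $K_i=1-\mathbf n_j\cdot\mathbf n_k$. Equation (6) gives $\sum_i t_{jk}/K_i=0$. Thus $1/K_i$ is affine in $t_i$, as in Eq. (10). The triangle with vertices $\mathbf n_i$ has sides $\sqrt{2K_i}$. Its triangle inequalities say that $w\in W$, and its unit circumradius fixes $\kappa$.

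*Sufficiency.* A value $w\in W$ fixes this triangle up to isometry. Equation (6) then fixes the $r_i$ up to a shift. There is exactly one affine map $\mathbf n\mapsto C\mathbf n+\mathbf s$ sending each $\mathbf n_i$ to $r_i\mathbf n_i$. Testing $C$ on two sides of the triangle shows that it is symmetric precisely when $\sum_iK_ir_{jk}=0$. This holds because $\sum_it_{jk}=0$. By Eq. (6), a suitable $t_0$ gives the three required values.

*Range.* We have $f'\propto\prod_m\sin[(\theta-\theta_m)/2]$, so $\theta_d$ and $t_d$ are analytic in $w$. At either end of $W$ the triangle degenerates, so $\kappa\to0$ and $r_{ac}\to\infty$. The coefficients of $f$, and hence $\max|f|$, then diverge. Thus $|t_d|\to\infty$.

If $\theta_d$ coincides with a detected point, that point is an inflection and the other two are the extrema. This forces $t_d=t_b$. By analyticity, such values of $w$ are isolated.

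*Monotonicity.* Elsewhere we vary one stationary value and hold the others fixed, in the manner of Rauch's variational formulas. The variation $\delta f$ has degree at most two and vanishes at $\theta_a,\theta_b,\theta_c$. Such polynomials are spanned by $f'$ and $f'\cot[(\theta-\theta_d)/2]$. The first is a rotation, so we may take $\delta f=Vf'$ with $V=B\cot[(\theta-\theta_d)/2]$.

It follows that $\delta\theta_i=-V(\theta_i)$ and $\delta\ln|h_i|=2V'(\theta_i)$. With $d$ as base point,

$$\delta t_d=4Bh_d,\qquad\delta\ln|h_i|=-B(1+x_i^2),\qquad\delta\ln K_i=-\delta\ln|r_{jk}|=B(1+x_jx_k). \tag{A2}$$

By Eq. (8), $\delta\ln(K_a/K_c)=-r_{ac}\,\delta t_d/(4h_d^2)$. Since $K_a/K_c$ has a positive derivative in $w$, we obtain $dt_d/dw<0$.

*Formulas.* Take $i$ as base point. Up to a common sign, $x_j=\cot\alpha_k$ and $x_k=-\cot\alpha_j$, where the $\alpha$'s are the angles of the triangle. These satisfy $K_i=2\sin^2\alpha_i$ and $\cos\alpha_i=L_i/(2\sqrt{K_jK_k})$, so $\cot\alpha_i\propto L_i$. Equation (8) gives

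$$x_jr_{ij}-x_kr_{ik}=h_i(x_j-x_k),\qquad r_{id}=\frac{h_i\cos\alpha_i}{\sin\alpha_j\sin\alpha_k}.$$

These are the last two parts of Eq. (11). Equation (12) restates Eq. (9). ∎

## Appendix B: Proof of Theorem 1

By time reversal, we may assume that the detected images are $1$, $2$ and $S$. By Lemma 2, the ring functions with these times and types are parametrized by $t_d\in(t_2,\infty)$. Put $\rho_i=\mu_ih_i>0$ and

$$F(t_d)=\sum_i\frac{\rho_i}{r_{ij}r_{ik}}=\frac{\sum_i\rho_ir_{jk}}{r_{ab}r_{ac}r_{bc}}.$$

The true configuration is a zero of $F$ with $\ell(r_d)>0$. We show that there is no other.

*Step 1: the slope at a zero.* Take $d$ as base point and write $h=h_d$. Equation (8) gives $r_{jk}=hx_i(x_j-x_k)$. At a zero of $F$, it also gives $\rho_i=\ell(r_d-h)-\ell'h\,x_jx_k$.

Let $\Delta=(x_a-x_b)(x_a-x_c)(x_b-x_c)$. Then $r_{ab}r_{ac}r_{bc}=h^3\sigma_3\Delta$, and

$$\sum_ix_i^2(x_j-x_k)=\sum_ix_jx_k(x_j-x_k)=\Delta,\qquad\sum_ix_i^3(x_j-x_k)=\sigma_1\Delta.$$

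Using Eq. (A2) and $F=0$, we find

$$\delta\sum_i\rho_ir_{jk}=-B\sum_i\rho_ir_{jk}(x_i^2+x_jx_k)=-Bh\Delta\,[\,\sigma_1\ell(r_d-h)-2\sigma_3\ell'h\,].$$

Since $\sigma_1=-3\sigma_3$, this becomes

$$\frac{dF}{dt_d}=\frac{2\ell(r_d)+\ell(r_d-h)}{4h^3}. \tag{B1}$$

Image 1 is the global minimum, so Eq. (A1) makes $r_1-C$ positive semidefinite. As $h<0$, we have $r_d<r_d-h=\mathbf n_{d\perp}^TC\,\mathbf n_{d\perp}\le r_1$. Hence $\ell(r_d)>0$ and $\ell(r_1)>0$ imply $\ell(r_d-h)>0$. Every zero with $\ell(r_d)>0$ therefore has $dF/dt_d<0$.

*Step 2: the condition $\ell(r_d)>0$ selects an interval.* If $t_d\le t_S$, then $r_d$ lies between $r_S$ and $r_2$, and the condition is automatic.

If $t_d>t_S$, Eq. (11) gives $L_S<0<L_1$. Extrapolating $\ell$ from images 1 and $S$ shows that $\ell(r_d)>0$ exactly when $|\mu_S|/\mu_1>H$, where

$$H=\frac{h_1r_{Sd}}{|h_S|\,r_{1d}}=\frac{K_S}{K_1}\cdot\frac{1-(K_1+K_2)/K_S}{1+(K_2-K_1)/K_S}.$$

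Here $K_S>K_2$, so $w<0$. As $t_d$ increases, $w$ decreases, and so do $K_1/K_S$ and $K_2/K_S$. The ratio $(K_2-K_1)/K_S=w\,t_{12}\,g_S/g_1$ also decreases, because its logarithmic derivative in $w$ is $L_S/(wK_2)>0$. Thus $H$ increases strictly, starting from $H=0$ at $t_d=t_S$.

Consequently there is a $t^\dagger\in(t_S,\infty]$ such that a zero of $F$ has $\ell(r_d)>0$ exactly when it lies in $(t_2,t^\dagger)$. On that interval, $F$ has negative slope at every zero, so it has at most one zero. This proves (i).

*Step 3: the label.* By Steps 1 and 2, the true $t_d$ exceeds $t_S$ exactly when $F(t_S)>0$. Put $u_m=\sqrt{t_{Sm}}$ for $m=1,2$. The ring function with $t_d=t_S$ is

$$f=t_S-\tfrac14\big[(u_1+u_2)\cos\theta-(u_1-u_2)\big]^2.$$

It has $h_m=r_{mS}=u_m(u_1+u_2)/2$ and $h_S=-u_1u_2$. Therefore

$$(h_1-h_2)\,F(t_S)=\mu_1-\mu_2+2|\mu_S|\,\frac{u_1-u_2}{u_1+u_2}.$$

Since $h_1>h_2$, this proves Eq. (14). Time reversal gives Eq. (15). ∎

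To obtain Eq. (22), set $\ell(r)=r$. The implicit function theorem and Eq. (B1) give

$$dt_d=-\frac{4h_d^3}{3r_d-h_d}\sum_i\frac{r_i}{r_{ij}r_{ik}}\,d\ln|\mu_i|.$$

The three coefficients in the sum add to zero, and only the middle one is negative. Their absolute values therefore add to $2r_b/(r_{ab}r_{bc})$. Part (i) excludes any solution other than this local one.

## Appendix C: Proof of Theorem 2

Let $\eta=h_3/h_4$. We first show that every ring function with four distinct stationary points satisfies

$$\frac{t_{31}t_{32}}{t_{41}t_{42}}\ge\eta^4,\qquad\frac{t_{32}}{t_{42}}\le\eta^2\le\frac{t_{31}}{t_{41}}. \tag{C1}$$

Take image 4 as base point. Minima and maxima alternate around the circle, so after a reflection $x_1>x_3>x_2$. Put $p=-x_1x_2$. By Eq. (8), the ordering $r_1\ge r_2>r_3\ge r_4$ implies

$$x_1>0\ge x_3>x_2,\qquad0<p\le1,\qquad1+x_1x_3>0.$$

Equations (6) and (8) give $\eta=(x_1-x_3)(x_3-x_2)/(1+x_3^2)$ and

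$$\frac{t_{31}}{t_{41}}=\frac{-x_2(x_1-x_3)^3}{(1+x_2x_3)(1+x_3^2)},\qquad\frac{t_{32}}{t_{42}}=\frac{x_1(x_3-x_2)^3}{(1+x_1x_3)(1+x_3^2)}.$$

Equation (7) reads $x_1+x_2=(3p-1)x_3$. It follows that

$$\eta=p-\frac{2(1-p)x_3^2}{1+x_3^2}\le p,\qquad(1+x_1x_3)(1+x_2x_3)=(1+x_3^2)(1-p+\eta).$$

The product of the two delay ratios is therefore $\eta^3p/(1-p+\eta)\ge\eta^4$.

Next, $\eta^2-t_{32}/t_{42}$ is a positive multiple of

$$(x_1-x_3)^2(1+x_1x_3)-x_1(x_3-x_2)(1+x_3^2)=-x_3(1-p)\,[\,x_1(4+3x_1x_3)-x_3\,].$$

As polynomials, the two sides differ by $x_1(1+x_1x_3)(\sigma_1+3\sigma_3)$, which vanishes by Eq. (7). The right side is non-negative, which proves the second inequality in (C1). Dividing the first by the second gives the third. All three are equalities when $x_3=0$, and then $t_1=t_2$.

With $\eta'=h_2/h_1$, time reversal gives

$$\frac{t_{32}t_{42}}{t_{31}t_{41}}\ge\eta'^4,\qquad\frac{t_{32}}{t_{31}}\le\eta'^2. \tag{C2}$$

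For an isothermal lens, $\mu_ih_i\propto r_i$ is positive and non-increasing in $i$. Together with Eq. (9), this yields

$$\Big|\frac{\mu_4}{\mu_3}\Big|\le\eta\le1,\qquad\eta'\le\frac{\mu_1}{\mu_2},\qquad\frac1\eta=|h_4|\Big(\frac1{h_1}+\frac1{h_2}\Big)-1\le\frac{\mu_1+\mu_2}{|\mu_4|}-1.$$

Substituting into (C1) and (C2) proves (16) and (18). Only the monotonicity of $\mu_ih_i$ was used.

Adding a large multiple of the identity to $C$ sends every $r_i/r_j$ to 1. In this limit, (16) becomes an equality for $t_1=t_2$, and the first part of (18) becomes an equality for $t_3=t_4$. Both are therefore sharp.

For the flux ordering, note that $(r_3-h_3)-(r_4-h_4)=|h_4|(\eta-p)\le0$. Time reversal gives $r_1-h_1\le r_2-h_2$, and both sides are positive because $C$ is positive definite. Since $1/\mu_i\propto1-(r_i-h_i)/r_i$ and $r_1\ge r_2$, we obtain $\mu_2\ge\mu_1$.

Finally, $h_2>0$ implies $r_2>c_-$. Also $r_2\le c_+$, since otherwise Eq. (A1) would make image 2 the strict global minimum. Equation (2) then gives

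$$|\mathbf s|\le c_+-c_-. \tag{C3}$$

Hence $r_1\le c_++|\mathbf s|\le2c_+-c_-$, and $r_1/r_2\le\Lambda$. Thus $\eta'\ge\mu_1/(\Lambda\mu_2)$, and (C2) gives (17). ∎

## Appendix D: Proof of Theorem 3

Write $\phi_2=\Phi_0''(1)$, $\phi_3=\Phi_0'''(1)$ and $f_1=D+Q$. Along each ray, $\Phi$ has a local minimum at $y=1-\epsilon(D+2Q)/\phi_2+O(\epsilon^2)$. Its value there is

$$T(\theta)=\text{const}+\epsilon f_1+\epsilon^2f_2+O(\epsilon^3),\qquad f_2=\Phi_2(1,\theta)-\frac{(D+2Q)^2}{2\phi_2}.$$

The remainders are smooth in $\theta$. The images are the stationary points of $T$, and the Hessian determinant at an image is $\Phi_{yy}T''/y^2$.

The gradient of $yD+y^2Q$ is affine in Cartesian coordinates. Its squared length on the unit circle, $(D+2Q)^2+f_1'^2$, therefore has degree at most two. Next put $z=e^{i\theta}$ and $D=\mathrm{Re}(D_0z)$, and define

$$v_4=\mathrm{Re}\Big[\frac{a_4e^{-4i\theta_4}}{iA}\Big(z^2-\frac{D_0z}{2A}\Big)\Big].$$

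Comparing the coefficients of $z^4$ and $z^3$ shows that $a_4\cos4(\theta-\theta_4)-v_4f_1'$ also has degree at most two. Hence $f_2=vf_1'+P_2$, where $v=f_1'/(2\phi_2)+v_4$ and $P_2$ has degree at most two. With the ring function $\tilde f=f_1+\epsilon P_2$, we obtain

$$T(\theta)=\text{const}+\epsilon\,\tilde f\big(\theta+\epsilon v(\theta)\big)+O(\epsilon^3).$$

The delays of $T$ and $\epsilon\tilde f$ thus agree to relative order $\epsilon^2$. By Lemma 2, the associated $h_i$ and $r_{ij}$ agree to the same order. At an image, $T''=\epsilon\tilde f''\,(1+2\epsilon v')+O(\epsilon^3)$.

We now use $\Phi_{yy}=\phi_2+\phi_3(y-1)+2\epsilon Q+O(\epsilon^2)$ and $f_1''=-(D+4Q)$. This gives

$$\ln(\mu_ih_i)=\text{const}-\epsilon\,\frac{\phi_2-\phi_3}{\phi_2^2}\,(D+2Q)(\theta_i)-2\epsilon\,v_4'(\theta_i)+O(\epsilon^2). \tag{D1}$$

For the ring function $f_1$, Eq. (2) gives $r_i=\text{const}-(D+2Q)(\theta_i)/2$. The term that depends on the radial profile is therefore affine in $r_i$, and it is absorbed into $\ell$.

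What remains is $\xi_i=-2\epsilon v_4'(\theta_i)$. Inequality (C3) holds for every ring function with four distinct stationary points, and here it gives $|D_0|\le4A$. Hence $|v_4'|\le4a_4/A$, which proves Eq. (20).

If $a_4=0$, the data lie within relative distance $O(\epsilon^2)$ of a ring quadruplet. Measure times in units of $\epsilon$ and normalize $\ell\to1$. The slope (B1) then tends to $3/(4h_d^3)\neq0$, and the implicit function theorem gives the stated error. ∎

*Power laws.* For $\Phi_0=y^2/2-y^\nu/\nu$, we have $(\phi_2-\phi_3)/\phi_2^2=1$, so $\ell$ is increasing. The elliptical mass distribution has potential $|\mathbf X|^\nu G(\theta)$, where

$$\nu^2G+G''=\nu\,(1-e\cos2\theta)^{(\nu-2)/2}.$$

To leading order, the coefficients of $\cos2\theta$ and $\cos4\theta$ in $G$ are $-\nu e/[2(2+\nu)]$ and $-\nu(2-\nu)e^2/[16(4+\nu)]$.

Put $e'=\nu e/(2+\nu)$. The elliptical potential with angular part $(1-e'\cos2\theta)^{\nu/2}/\nu$ has the same second harmonic, and its fourth harmonic is $-(2-\nu)e'^2/16$. The difference between the fourth harmonics is Eq. (21). Without shear, $\epsilon A=e'/2$, which gives $|\xi_i|\le4e/15$ at $\nu=1$.

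## References

- An J. H., 2005, MNRAS, 356, 1409
- Arnold V. I., 1996, Funct. Anal. Appl., 30, 1
- Barsode A., Maity K. N., Ajith P., 2026, arXiv:2607.08466
- Congdon A. B., Keeton C. R., Nordgren C. E., 2008, MNRAS, 389, 398
- Dai L., Venumadhav T., 2017, arXiv:1702.04724
- Dalal N., 1998, ApJ, 509, L13
- Davis C., 1957, Amer. Math. Monthly, 64, 679
- Falor C., Schechter P. L., 2022, arXiv:2205.06269
- Goyal S., et al., 2023, arXiv:2306.04397
- Kassiola A., Kovner I., 1995, MNRAS, 272, 363
- Kim K., 2026, arXiv:2611.17637
- Li A. K. Y., et al., 2023, arXiv:2311.06416
- Li A. K. Y., Hannuksela O. A., 2026, arXiv:2604.16561
- LVK (LIGO–Virgo–KAGRA Collaboration), 2025, arXiv:2512.16347
- Magare S., et al., 2026, arXiv:2611.14343
- McIsaac C., et al., 2020, Phys. Rev. D, 102, 084031
- Ng L. C. Y., et al., 2024, arXiv:2403.16532
- Poon J. S. C., et al., 2024, arXiv:2406.06463
- Wadekar D., et al., 2026, arXiv:2610.26080
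- Witt H. J., Mao S., 2000, MNRAS, 311, 689
- Witt H. J., Mao S., 2015, arXiv:1506.02097
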